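\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Nonnegative Eta Products and Positive Theta Series]
{Nonnegative Eta Products and Modular Forms\\ as Positive Theta Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berkovich and Garvan proved K.~Saito's conjecture on nonnegative eta products by expanding the products as theta series. We prove a converse. We determine all modular forms of weight $k\ge3$ on $\Gamma_0(N)$ that are finite positive combinations of theta series of shifted lattices. For forms of level one, and for holomorphic eta products of squarefree level and half-integral weight $k\ge 7/2$, such an expansion exists if and only if the coefficients are nonnegative. The proof depends on a classification of the measures on an adelic quadratic space that are invariant under the rational spin group.
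\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\tau$ lie in the upper half plane, put $q=e^{2\pi i\tau}$, and let $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. We write $f\succeq0$ when all Fourier coefficients of $f$ are nonnegative. K.~Saito conjectured that
\[
S_N(\tau):=\frac{\eta(N\tau)^{\phi(N)}}{\prod_{d\mid N}\eta(d\tau)^{\mu(d)}}\succeq0
\]
for every $N$. For prime $N$ this can be read off from the $t$-core identity of Klyachko \cite{Kl} and Garvan, Kim and Stanton \cite{GKS},
\begin{equation}\label{eq:core}
\frac{\eta(t\tau)^t}{\eta(\tau)}
=\sum_{\substack{\vec n\in\Z^t\\ n_1+\dots+n_t=0}}q^{\frac t2\abs{\vec n+\vec\rho/t}^2},
\qquad \vec\rho=\Bigl(\frac{1-t}2,\frac{3-t}2,\dots,\frac{t-1}2\Bigr).
\end{equation}
Ibukiyama \cite{Ib} settled the prime powers, and Berkovich and Garvan \cite{BG} settled all $N$. Yasuda \cite{Ya} later proved Saito's companion conjecture for regular systems of weights. The proof in \cite{BG} writes $S_N$ as a finite sum of series like the right side of \eqref{eq:core}. We call any finite sum
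\begin{equation}\label{eq:pts}
\sum_i c_i\sum_{\vec n\in\Z^m}q^{Q_i(\vec n+\vec v_i)},\qquad c_i>0,\quad \vec v_i\in\Q^m,
\end{equation}
with positive definite rational quadratic forms $Q_i$, a \emph{positive theta series} of rank $m$. It has weight $m/2$, and its nonnegativity is visible.

Must a nonnegative eta product, or any nonnegative modular form, have such an expansion? If the $c_i$ may have either sign, this is a form of Eichler's basis problem \cite{Ei}; see Waldspurger \cite{Wa} and M\"uller \cite{Mu}. The cone of nonnegative modular forms has been studied by Jenkins and Rouse \cite{JR2}, and used in sphere packing by Cohn and Triantafillou \cite{CT}. We know of no earlier general result in which the $c_i$ are positive. We answer the question for forms on $\Gamma_0(N)$ of every weight $k\ge3$.

Let $M_k(N,\chi)$ be the space of holomorphic modular forms of weight $k\in\frac12\Z$ on $\Gamma_0(N)$ with character $\chi$, in the sense of \cite{Sh1} when $k\notin\Z$. A nonzero form with real coefficients has a real character, so we always take $\chi$ real. For $x\in\Q$ define the radial limit
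\[
\Lambda_f(x):=\lim_{y\to0^+}\frac{(2\pi y)^k}{\Gamma(k)}\,f(x+iy).
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $f=\sum a(n)q^n\in M_k(N,\chi)$. Then $f$ is a positive theta series of rank $2k$ if and only if both of the following hold.
\begin{enumerate}
\item[(A)] $f\succeq0$, and there is a $c>0$ such that $a(n)\ge c\,n^{k-1}$ whenever $a(n)\ne0$.
\item[(B)] $\Lambda_f(u^2x)=\Lambda_f(x)$ for all $x\in\Q$ and all integers $u$ prime to the denominator of $x$.
\end{enumerate}
If $k\notin\Z$, then \textup{(A)} may be replaced by $f\succeq0$.
\end{theorem}

If the $a(n)$ are rational, then the $c_i$ satisfy a system of rational linear equations, so they can be chosen rational. A positive integer multiple of $f$ then counts the points of finitely many shifted lattices by norm.

Beyond nonnegativity, (A) and (B) restrict only the Eisenstein part of $f$, and they are often automatic. Call $N$ \emph{tame} if it is not divisible by $2^8$, by $3^4$, or by the square of a prime $p\ge5$. Put $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$ and $\Theta_D(\tau)=\theta(\tau)^{2k-1}\theta(D\tau)$. If $M_k(N,\chi)\neq0$, there is a unique squarefree $D>0$ for which $\Theta_D$ has character $\chi$.

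\begin{theorem}\label{thm:tame}
Let $k\ge3$, let $N$ be tame, and let $0\ne f\in M_k(N,\chi)$.
\begin{enumerate}
\item[(i)] If $N=1$ or $k\notin\Z$, then $f\succeq0$ if and only if $f$ is a positive theta series.
\item[(ii)] In all cases, $f\succeq0$ if and only if $f+\varepsilon\Theta_D$ is a positive theta series for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:eta}
Let $N$ be squarefree, and let $F(\tau)=\prod_{d\mid N}\eta(d\tau)^{e(d)}$ be holomorphic at the cusps and of weight $k\ge3$. If $k\notin\Z$, then $F\succeq0$ if and only if some positive integer multiple of $F$ has the form \eqref{eq:pts} with all $c_i=1$. If $k\in\Z$, then Theorem~\ref{thm:tame}\textup{(ii)} applies to $F(24\tau)$.
\end{cor}

To prove Theorem~\ref{thm:main} we start from an expansion with signs. We then cut the shifted lattices into pieces and rotate the pieces until every negative weight is cancelled. The only obstructions to this are invariant measures, and the next theorem describes them.

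\begin{theorem}\label{thm:meas}
Let $V$ be a positive definite quadratic space over $\Q$ of dimension $m\ge6$, let $G=\Spin(V)$, and let $\A$ be the ring of finite adeles. Let $\mu$ be a $G(\Q)$-invariant Radon measure on a $G(\Q)$-invariant open set $Y\subset V\otimes\A$, extended by zero. Then $\mu=\mu_1+\mu_2$, where $\mu_1$ is $G(\A)$-invariant and $\mu_2$ is concentrated on $\Zh^\times\cdot(V\setminus\{0\})$.
\end{theorem}

Measures of the first kind see only the Eisenstein part of a theta series, and measures of the second kind see individual Fourier coefficients. We deduce Theorem~\ref{thm:meas} from the $p$-adic theorems of Ratner \cite{Ra} and Tomanov \cite{To}. The idea of applying $p$-adic unipotent flows to definite quadratic forms is due to Ellenberg and Venkatesh \cite{EV}.

\subsection*{Notation}
The letter $V$ denotes a positive definite rational space of dimension $m=2k$, with quadratic form $Q$ and spin group $G$. We put $V_p=V\otimes\Q_p$, $V_\A=V\otimes\A$, $G_p=G(\Q_p)$ and $V(n)=\{v\in V:Q(v)=n\}$. For a lattice $L$ we put $L_p=L\otimes\Z_p$ and $\widehat L=L\otimes\Zh$. A vector of $V_p$ has \emph{rational direction} if it is a nonzero multiple of a nonzero vector of $V$.

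For an open set $Y$, $\cS(Y)$ is the space of real, locally constant, compactly supported functions on $Y$. We write $(g\varphi)(x)=\varphi(g^{-1}x)$. For $\varphi\in\cS(V_\A)$ we put
\[
\theta_\varphi=\sum_{v\in V}\varphi(v)q^{Q(v)}.
\]
Thus $\theta_{\gamma\varphi}=\theta_\varphi$ for $\gamma\in G(\Q)$. The positive theta series are the finite sums of series $\theta_\varphi$ with $\varphi\ge0$, where $V$ may vary. We call $\varphi$ \emph{integral} if $Q(\supp\varphi)\subset\Zh$, and \emph{unit-invariant} if $\varphi(ux)=\varphi(x)$ for all $u\in\Zh^\times$. Finally, $e(x)=e^{2\pi ix}$, and $x_p$ is the $p$-component of $x\in\Q/\Z=\bigoplus_p\Q_p/\Z_p$.

\section{Theta Series and Densities}\label{sec:prelim}

This section collects material that is classical or nearly so. We assume $m\ge5$, so that every $V_p$ is isotropic. By Witt's theorem and the surjectivity of the spinor norm on stabilizers, $G(\Q)$ is transitive on each $V(n)$, and $G_p$ is transitive on each sphere $\{x\in V_p: x\ne0,\ Q(x)=t\}$. The space $G(\Q)\backslash G(\A)$ is compact, and $G(\Q)G_p$ is dense in $G(\A)$ for every $p$ by strong approximation \cite{PR}.

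Let $f=\sum a(n)q^n$ have weight $k>2$ on a congruence subgroup. Then $\Lambda_f(x)$ is $O(\operatorname{den}(x)^{-k})$, so the singular series
\[
h_f(t):=\sum_{x\in\Q/\Z}\Lambda_f(x)e(-xt)
\]
is a continuous function of $t\in\Zh$. We call it the \emph{density} of $f$. By the Lipschitz formula, the Eisenstein part of $f$ is
\[
\cE_f=a(0)+\sum_{n\ge1}h_f(n)n^{k-1}q^n.
\]
Hence $f$ is a cusp form if and only if $h_f=0$, and
\begin{equation}\label{eq:asym}
a(n)=h_f(n)n^{k-1}+O(n^{k/2}).
\end{equation}
Condition (B) says that $h_f(u^2t)=h_f(t)$ for all $u\in\Zh^\times$.

\begin{lemma}\label{lem:zero}
If $f\succeq0$ and $h_f$ vanishes on an open and closed set $W\subset\Zh$, then $a(n)=0$ for all $n\in W$.
\end{lemma}
\begin{proof}
The series $\sum_{n\in W}a(n)q^n$ is modular, and its density is zero by \eqref{eq:asym}. So it is a cusp form, and it tends to $0$ as $q\to1^-$. Its coefficients are nonnegative, so they all vanish.
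\end{proof}

Let $D$ be the product of the coefficients in a diagonalization of $Q$. Let $\chi_V$ be the character of $\Q(\sqrt{(-1)^kD})$ if $k\in\Z$, and of $\Q(\sqrt D)$ otherwise. For integral $\varphi$ there is an $N$ such that
\begin{equation}\label{eq:trans}
\theta_\varphi(\gamma\tau)=\chi_V(d)\,j_k(\gamma,\tau)\,\theta_{\varphi(u\,\cdot)}(\tau),
\qquad \gamma=\begin{pmatrix}*&*\\ *&d\end{pmatrix}\in\Gamma_0(N).
\end{equation}
Here $j_k$ is the standard automorphy factor, and $u\in\Zh^\times$ is congruent to $d$ modulo $N$ \cite[Prop.~2.1]{Sh1}. In particular $\theta_\varphi\in M_k(N,\chi_V)$ if $\varphi$ is unit-invariant.

For a suitably normalized Haar measure we have
\[
\Lambda_{\theta_\varphi}(x)=\int_{V_\A}\varphi(v)e(xQ(v))\,dv.
\]
So the density $h_\varphi$ of $\theta_\varphi$ is the density of the push-forward of $\varphi\,dv$ under $Q$. We define $h_\varphi$ on $\Z_p$ in the same way for $\varphi\in\cS(V_p)$ with $Q(\supp\varphi)\subset\Z_p$. The density of a product $\prod\varphi_p$ is the product of the local densities, which are $1+O(p^{1-k})$ for large $p$.

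\begin{lemma}\label{lem:local}
The local densities have the following properties.
\begin{enumerate}
\item[(i)] If $\varphi(0)=0$, then $h_\varphi$ is locally constant. Every nonnegative locally constant function on $\Z_p$ is $h_\varphi$ for some $\varphi\ge0$ with $\varphi(0)=0$.
\item[(ii)] If $\varphi\ge0$, then $h_\varphi(t)>0$ exactly when $t\in Q(\supp\varphi)$.
\item[(iii)] Let $V_p^+=V_p$, and let $V_p^-$ have the same dimension and determinant but the opposite Hasse invariant. There are constants $b^\pm>0$ such that $h_{\varphi'}\mp h_\varphi$ is locally constant whenever $\varphi\in\cS(V_p)$, $\varphi'\in\cS(V_p^\pm)$ and $\varphi'(0)=b^\pm\varphi(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $Q:V_p\setminus\{0\}\to\Q_p$ is a surjective submersion. So the density of a small ball around $x\ne0$ is a positive constant on a ball around $Q(x)$, and zero elsewhere. This gives (i). It also gives (ii), since every neighbourhood of $0$ contains a nonzero isotropic vector.

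For large $\abs{x}_p$, the integral $\int\varphi\,e(xQ)$ is a positive constant times $\varphi(0)\abs{x}_p^{-k}$ times the Weil index of $xQ$. This index changes sign when $V_p^+$ is replaced by $V_p^-$ \cite{We1}. So in (iii) the Fourier transform of $h_{\varphi'}\mp h_\varphi$ has finite support.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\varphi\ge0$ is integral, then there is a $c>0$ such that the $n$th coefficient of $\theta_\varphi$ is at least $c\,n^{k-1}$ whenever it is nonzero.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(ii), the continuous function $h_\varphi$ is positive on the compact set $Q(\supp\varphi)$. Now use \eqref{eq:asym}.
\end{proof}

We need Siegel's formula for shifted lattices \cite{vdB}, \cite{We2}. It states that the mean of $\theta_{g\varphi}$ over $g\in O(V)(\Q)\backslash O(V)(\A)$ is $\cE_{\theta_\varphi}$. The mean over $G(\Q)\backslash G(\A)$ is the same. Indeed, by unfolding, its $n$th coefficient is the integral of $\varphi$ against an invariant measure on the orbit $G(\A)v$, where $v\in V(n)$. This orbit and this measure are also invariant under $O(V)(\A)$, so all translates of $\varphi$ by that group have the same mean.

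The mean is a finite sum. By strong approximation we obtain, for any prescribed prime $p$,
\begin{equation}\label{eq:siegel}
\cE_{\theta_\varphi}=\sum_jc_j\,\theta_{g_j\varphi},\qquad g_j\in G_p,\quad c_j>0,\quad \sum_jc_j=1.
\end{equation}

The next result is a version of the basis problem with unrestricted level; compare \cite{Wa}, \cite{Mu}. We include a proof, which uses the unfolding of \cite{Sh2}.

\begin{prop}\label{prop:basis}
If $m\ge6$, then every cusp form in $M_k(N,\chi_V)$ with real coefficients is $\theta_\alpha$ for some $\alpha\in\cS(V_\A)$.
\end{prop}
\begin{proof}
Let $\mathcal T$ be the complex span of the $\theta_\varphi$. It is stable under the weight $k$ action of $\mathrm{SL}_2(\Z)$ by Poisson summation, and under taking Eisenstein parts by \eqref{eq:siegel}. Let $g=\sum b(n)q^n\in M_k(N,\chi_V)$ be a cusp form orthogonal to all cusp forms in $\mathcal T\cap M_k(N,\chi_V)$. It suffices to show that $g=0$, since we may then take the real part of $\alpha$. By subtracting Eisenstein parts and taking traces, we see that $g$ is orthogonal to $\mathcal T\cap M_k(N',\chi_V)$ for every multiple $N'$ of $N$.

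Fix $t\ge1$ and $v\in V(t)$, and let $L$ be a lattice in $v^\perp$ on which $Q$ is integral. For $M>1$ put
\[
\vartheta_M=\sum_{(n,M)=1}q^{tn^2}.
\]
Let $N'$ be divisible by $N$, by $4tM^2$ and by the level of $\theta_L$. Let $E$ be the Eisenstein series at the cusp $\infty$ of $\Gamma_0(N')$ with the weight and character of $\theta_L$. It converges absolutely, since $k-\frac12>2$.

The function $\Lambda_E$ equals $\Lambda_{\theta_L}$ at fractions whose denominator is divisible by $N'$, and is zero elsewhere. It is therefore obtained from $\Lambda_{\theta_L}$ by changing each local factor at $p\mid N'$ in finitely many points. By Lemma~\ref{lem:local}(i) and \eqref{eq:siegel}, $E$ is a linear combination of theta series of $v^\perp$. Hence $\vartheta_ME\in\mathcal T\cap M_k(N',\chi_V)$. Unfolding its inner product with $g$ gives
\[
\int_0^\infty\!\!\int_0^1\vartheta_M(x+iy)\,\overline{g(x+iy)}\,y^{k-2}\,dx\,dy=0.
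\]

Take $M=j!$ and let $j\to\infty$, so that $\vartheta_M\to2q^t$. As $y\to0$, the $L^2(dx)$-norm of $\vartheta_M$ is $O(y^{-1/4})$ uniformly in $M$, and $g=O(y^{-k/2})$. Since $k/2-9/4>-1$, dominated convergence applies and gives $b(t)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:meas}}\label{sec:meas}

Suppose $m\ge6$. We work first at one prime $p$. Let $\Delta$ be the intersection of $G(\Q)$ with a compact open subgroup of the adelic group away from $p$. It is a cocompact lattice in $G_p$. Put $\Omega=\Delta\backslash G_p$, with invariant probability measure $d\omega$, and let $\mathfrak g=\mathfrak{so}(V)$.

By Ratner's uniform distribution theorem \cite[Thm.~3]{Ra}, an orbit of a one-parameter unipotent group is equidistributed in its closure, which is homogeneous. By Tomanov \cite[Thm.~1]{To}, that closure is a translate of an orbit of a finite index subgroup of the points of a $\Q$-subgroup of $G$. The real place plays no role because $G(\mathbb R)$ is compact, and $G_p$ has no proper subgroup of finite index. We use these results in the following form.

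\begin{prop}[Ratner, Tomanov]\label{prop:ratner}
Let $X\in\mathfrak g\otimes\Q_p$ be nonzero and nilpotent, and let $g\in G_p$. Suppose that $\Ad(g)X\notin\mathfrak m\otimes\Q_p$ for every proper rational subalgebra $\mathfrak m\subset\mathfrak g$. Then for every $F\in C(\Omega)$, the mean of $F(\Delta g\exp(sX))$ over $s\in p^{-j}\Z_p$ tends to $\int F\,d\omega$ as $j\to\infty$.
\end{prop}

\begin{lemma}\label{lem:equi}
Let $0\ne x_0\in V_p$, and let $H\subset G_p$ be its stabilizer. There are probability measures $\lambda_j$ on $H$ such that
\[
\int_HF(\Delta gh)\,d\lambda_j(h)\longrightarrow\int F\,d\omega
\]
whenever $F\in C(\Omega)$ and $gx_0$ does not have rational direction.
\end{lemma}
\begin{proof}
For $0\neq x\in V_p$ we define a Lie algebra $\mathfrak a_x$. If $Q(x)\ne0$, let $\mathfrak a_x=\mathfrak{so}(x^\perp)$. This is simple and contains nonzero nilpotent elements, because $\dim x^\perp\ge5$. If $Q(x)=0$, let $\mathfrak a_x=x\wedge x^\perp\cong x^\perp/\Q_px$, the nilradical of the stabilizer. In both cases $H$ acts irreducibly on $\mathfrak a_{x_0}$.

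Choose a nonzero nilpotent $X\in\mathfrak a_{x_0}$ and a compact open subgroup $K\subset H$. Let $\lambda_j$ be the distribution of $z\exp(sX)z^{-1}$ for uniform $z\in K$ and $s\in p^{-j}\Z_p$. Put $x=gx_0$. By Proposition~\ref{prop:ratner} and bounded convergence, it suffices to show that almost every $z$ has $\Ad(gz)X\notin\mathfrak m_p:=\mathfrak m\otimes\Q_p$ for all proper $\mathfrak m$.

There are only countably many $\mathfrak m$. Suppose that $\Ad(gz)X\in\mathfrak m_p$ for a set of $z$ of positive measure. This is a polynomial condition on a connected algebraic group, so it holds for all $z\in H$. Hence $\mathfrak a_x\subset\mathfrak m_p$. We consider two cases.

\noindent
{\it Case 1.} $Q(x)\ne0$. The quotient $\mathfrak{so}(V_p)/\mathfrak a_x\cong x^\perp$ is an irreducible $\mathfrak a_x$-module, so $\mathfrak m_p=\mathfrak a_x$. Then $\Q_px$ is the common kernel of the elements of $\mathfrak m$. So $x$ has rational direction, contrary to assumption.

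\noindent
{\it Case 2.} $Q(x)=0$. The trace form is definite on $\mathfrak g$, so $\mathfrak g=\mathfrak m\oplus\mathfrak m^\perp$, where $\mathfrak m^\perp$ is nonzero and $\mathfrak m$-stable. By Engel's theorem, some nonzero element of $\mathfrak m_p^\perp$ commutes with $\mathfrak a_x$. But $\mathfrak a_x$ is its own centralizer in $\mathfrak{so}(V_p)$. So that element lies in $\mathfrak m_p$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:onep}
Let $\sigma$ be a $\Delta$-invariant Radon measure on a $\Delta$-invariant open set $O\subset V_p$. If the vectors with rational direction form a null set, then $\sigma$, extended by zero, is $G_p$-invariant.
\end{lemma}
\begin{proof}
We discard any mass at $0$ and disintegrate along $Q$. Since $\Delta$ is countable, we may assume that $\sigma$ lives on a single sphere $G_px_0=G_p/H$. The group $H$ is unimodular. By the usual duality, $\sigma$ corresponds to a right $H$-invariant Radon measure $\nu$ on the open set $\Omega'=\{\Delta g:gx_0\in O\}$. We may assume $\Omega'\ne\emptyset$.

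Lemma~\ref{lem:equi} applies at $\nu$-almost every point. Take $0\le F\in C_c(\Omega')$ with $F\ne0$. By $H$-invariance and Fatou's lemma,
\[
\infty>\int F\,d\nu=\int\!\!\int F(\omega h)\,d\lambda_j(h)\,d\nu(\omega)\ge\nu(\Omega)\int F\,d\omega .
\]
So $\nu$ is finite. Bounded convergence now gives $\int F\,d\nu=\nu(\Omega)\int F\,d\omega$ for all $F\in C(\Omega)$. Thus $\nu$ is $G_p$-invariant, and so is $\sigma$.
\end{proof}

We turn to the theorem, beginning with a remark. Suppose a measure on $V_\A$ is concentrated on an open set where it is Radon. If it is invariant under a subgroup of $G(\A)$, then it is invariant under the closure of that subgroup. This holds because the measure is determined by its values on compact open sets, and these sets have open stabilizers.

Let $\mu^p$ be the restriction of $\mu$ to the set $A_p$ of all $x$ such that $x_p$ does not have rational direction. Let $C$ be a compact open set in the adelic space away from $p$, and let $O=\{x_p:\{x_p\}\times C\subset Y\}$. For each compact open $C'\subset C$, Lemma~\ref{lem:onep} applies to the measure
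\[
B\mapsto\mu^p((B\cap O)\times C'),
\]
with $\Delta$ chosen to preserve $C$ and $C'$. So the restriction of $\mu^p$ to $O\times C$ is $G_p$-invariant. Countably many such sets cover $Y$, and a supremum of invariant measures is invariant. Hence $\mu^p$ is $G_p$-invariant.

It is also $G(\Q)$-invariant, so it is $G(\A)$-invariant by strong approximation and the remark. The same is then true of $\mu_1:=\sup_p\mu^p$, the restriction of $\mu$ to $\bigcup_p A_p$.

The measure $\mu_2=\mu-\mu_1$ is concentrated on points all of whose components have rational direction. Fix $p$ and $0\ne v\in V$, and let $\mu_v$ be the restriction of $\mu_2$ to $\{x:x_p\in\Q_p^\times v\}$. Put $H_v=\Spin(v^\perp)$. Then $\mu_v$ is invariant under $H_v(\Q)$, and trivially under $H_v(\Q_p)$. By strong approximation it is invariant under $H_v(\A)$.

If $\ell\ne p$ is prime and $v'\in V\setminus\Q v$, then $\{x:x_\ell\in\Q_\ell^\times v'\}$ has uncountably many disjoint translates under $H_v(\Q_\ell)$. As $\mu_v$ is $\sigma$-finite, this set is null. Therefore $\mu_v$ is concentrated on the points $\lambda v$, where $\lambda\in\A$ has no zero component.

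It remains to show that $\lambda$ is almost always an idele, since $\A^\times=\Zh^\times\Q^\times$. Let $n=Q(v)$. Pulling back $\mu_2$ along $\lambda\mapsto\lambda w$ gives the same measure $\rho$ for every $w\in V(n)=G(\Q)v$. So for every compact open $B\subset Y$,
\[
\frac12\int\#\{w\in V(n):\lambda w\in B\}\,d\rho(\lambda)\le\mu(B)<\infty .
\]
Thus, for $\rho$-almost every $\lambda$, the point $\lambda v$ lies in $Y$ and all these counts are finite.

Suppose such a $\lambda$ is not an idele. Then $\lambda_\ell\in\ell\Z_\ell$ for infinitely many primes $\ell$. Choose a lattice $L_0$ with $B:=\lambda v+\widehat L_0\subset Y$. Choose an integer $j\geq1$ with $j\lambda\in\Zh$, and put $L=jL_0$. For each of these primes $\ell\nmid j$, every $w\in v+\ell^{-1}L$ has $\lambda w\in B$. So the count for $B$ is at least the number of vectors of norm $\ell^2n$ in $\ell v+L$.

This coset contains one such vector, namely $\ell v$, and only finitely many cosets occur as $\ell$ varies. After scaling $Q$, Lemma~\ref{lem:gap} shows that the count is at least a positive constant times $\ell^{2k-2}$. This is unbounded, a contradiction. Theorem~\ref{thm:meas} is proved.

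\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume $f\ne0$. The last sentence of the theorem is proved in Section~\ref{sec:eta}.

Suppose first that $f=\sum\theta_{\varphi_i}$, with $0\ne\varphi_i\ge0$ on spaces $V_i$ of dimension $2k$. Each $\varphi_i$ is integral, so (A) follows from Lemma~\ref{lem:gap}. By \eqref{eq:trans},
\[
\chi(d)f=\sum_i\chi_{V_i}(d)\,\theta_{\varphi_i(u\,\cdot)} .
\]
Taking radial limits at $0$ gives $\sum_i(\chi(d)-\chi_{V_i}(d))\int\varphi_i=0$. The integrals are positive, so $\chi_{V_i}=\chi$ for all $i$. Hence $f=\sum\theta_{\varphi_i(u\,\cdot)}$ for all $u\in\Zh^\times$. Since $\varphi(u\,\cdot)$ has density $h_\varphi(u^2t)$, we have (B).

The converse takes four steps. From now on $V=\Q^m$ and $L=\Z^m$, with
\[
Q=x_1^2+\dots+x_{m-1}^2+Dx_m^2,
\]
where $D>0$ is squarefree and $\chi_V=\chi$. The odd part of $D$ divides $N$. Let $N_1=\operatorname{lcm}(N,16D)$, and let $\Sigma$ be the set of primes dividing $N_1$.

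\subsection*{Step 1. The shape of the density}
By the evaluation of quadratic Gauss sums, $\Lambda_{\Theta_D}(x)$ can vanish only if $2$ or $4$ exactly divides the denominator of $x$. At those $x$ the radial limit of $\Theta_D(4\tau)$ is nonzero. So we can choose $\beta>0$ such that
\[
\Theta:=\Theta_D(\tau)+\beta\,\Theta_D(4\tau)\in M_k(N_1,\chi)
\]
has $\Lambda_\Theta(x)\ne0$ for all $x$. It is the theta series of the product of $\one_{L_2}+\beta\one_{2L_2}$ and the $\one_{L_p}$ for odd $p$. Let $w_p$ be the local densities of these functions. No $w_p$ is locally constant. The function $w^\Sigma=\prod_{p\notin\Sigma}w_p$ is continuous and positive.

\begin{lemma}\label{lem:shape}
If $N$ is tame, then every $f\in M_k(N,\chi)$ satisfies \textup{(B)}. For any $N$, if $f$ satisfies \textup{(B)} then $h_f=h_\Sigma w^\Sigma$, where
\begin{equation}\label{eq:shape}
h_\Sigma(t)=\sum_{J\subset\Sigma}A_J(t)\prod_{p\in J}w_p(t_p).
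\end{equation}
Here $A_J$ is a locally constant function of $(t_p)_{p\in\Sigma\setminus J}$, and $A_\Sigma=a(0)/(1+\beta)$.
\end{lemma}
\begin{proof}
The ratio $R=\Lambda_f/\Lambda_\Theta$ is the value of $f/\Theta$ at the cusp $x$. So it depends only on the class of $x$ under $\Gamma_0(N_1)$. The class of a reduced fraction $a/c$ with $c>0$ is determined by
\[
\delta=(c,N_1)\qquad\text{and}\qquad ac/\delta \bmod(\delta,N_1/\delta).
\]
If $N$ is tame, so is $N_1$, and $(\delta,N_1/\delta)$ divides $24$. Then $x$ and $u^2x$ are equivalent. Since $\Theta$ satisfies (B), so does $f$.

Now let $N$ be arbitrary and assume (B). For $p\in\Sigma$, call $x_p$ \emph{large} if its denominator is divisible by the full power of $p$ in $N_1$. Suppose that $x=a/c$ and $x'=a'/c'$ are such that, for each $p\in\Sigma$, either $x_p=x_p'$ or both are large. Then they have the same $\delta$. If $p\mid(\delta,N_1/\delta)$ and $p^j\,\|\,c$, then $x_p=x'_p$, the ratio $c/c'$ is a $p$-adic unit, and
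\[
ac/\delta\equiv(c/c')^2\,a'c'/\delta\pmod{p^j}.
\]
So $x$ is equivalent to $u^2x'$ for some $u$ prime to $c'$, and $R(x)=R(x')$ by (B).

Thus $R$ is a linear combination of products $\prod_{p\in\Sigma}R_p(x_p)$, where each $R_p$ is either $1$ or finitely supported. The coefficient of the product with all $R_p=1$ is the value of $f/\Theta$ at $\infty$. Taking the Fourier transform of $R\Lambda_\Theta$ gives \eqref{eq:shape}.
\end{proof}

\subsection*{Step 2. Making the density locally constant at $\Sigma$}
Assume (A) and (B). By \eqref{eq:asym}, $h_f$ takes its values in $\{0\}\cup[c,\infty)$. Hence
\[
U:=\{t:h_f(t)>0\}=U_\Sigma\times\prod_{p\notin\Sigma}\Z_p
\]
is open, closed, and invariant under squares of units. By Lemma~\ref{lem:zero} and \eqref{eq:asym}, $a(n)=0$ for $n\notin U$, and $a(n)>0$ for all large $n\in U$.

Let $r$ be a large even integer. For $p\in\Sigma$ let $I_p$ be the indicator function of $p^r\Z_p$, and put $s_p=(w_p-w_p(0))I_p$. We claim that there is a $\kappa=\kappa(r)$, tending to $0$ as $r\to\infty$, such that
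\begin{equation}\label{eq:pm}
\kappa I_p\pm s_p\ \text{ is the density of a nonnegative function on }V_p^\pm .
\end{equation}

To see this, fix a lattice $L^\pm\subset V_p^\pm$ on which $Q$ is integral. By Lemma~\ref{lem:local}(iii), a positive multiple of the indicator function of $p^{r/2}L^\pm$ has a density $d^\pm$ for which $d^\pm\mp s_p$ is locally constant. The multiple does not depend on $r$. So $d^\pm$ is supported on $p^r\Z_p$ and is $O(p^{r(1-k)})$. Also $s_p\to0$ uniformly. Let $\kappa$ be the largest value of the finitely many functions $\abs{d^\pm\mp s_p}$. By Lemma~\ref{lem:local}(i) we may add the nonnegative function $\kappa I_p-(d^\pm\mp s_p)$ to $d^\pm$. This proves \eqref{eq:pm}, which also shows that $\abs{s_p}\le\kappa$.

The function $w_p-s_p$ is locally constant and bounded independently of $r$. So \eqref{eq:shape} can be rewritten as
\[
h_\Sigma=\sum_{J\subset\Sigma}B_J\prod_{p\in J}s_p .
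\]
Here $B_J$ is a locally constant function of $(t_p)_{p\in\Sigma\setminus J}$, bounded independently of $r$, and $B_\Sigma=A_\Sigma\ge0$. This expansion is unique, because no $s_p$ is locally constant. Hence each $B_J$ is real and invariant under squares of units. Put
\[
P=\sum_{J\ne\emptyset}\Bigl(\abs{B_J}\prod_{p\in J}\kappa I_p+B_J\prod_{p\in J}s_p\Bigr).
\]
Then $0\le P=O(\kappa)$, and $h_\Sigma-P$ is locally constant.

For large $r$, the set $U_\Sigma$ is a union of cosets of $\prod_{p\in\Sigma} p^r\Z_p$. Multiply the expansion of $h_\Sigma$ by the indicator function of a coset outside $U_\Sigma$. Uniqueness then shows that $P$ vanishes on that coset. So $P$ is supported in $U_\Sigma$.

Next we realize $Pw^\Sigma$ as a density. For $J\ne\emptyset$ and $\epsilon=\pm1$ we have
\[
\prod_{p\in J}\kappa I_p+\epsilon\prod_{p\in J}s_p
=2^{1-\abs J}\sum_{\prod\epsilon_p=\epsilon}\ \prod_{p\in J}(\kappa I_p+\epsilon_ps_p).
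\]
Split each $B_J$ into its positive and negative parts. By \eqref{eq:pm} and Lemma~\ref{lem:local}(i), $P$ is a sum of densities of nonnegative functions on spaces $\prod_{p\in\Sigma}V_p^{\epsilon_p}$. For $p\notin J$ the sign $\epsilon_p$ may be chosen freely.

We can always arrange that $\prod_{p\in\Sigma}\epsilon_p=1$. If $J\ne\Sigma$ we use a free sign, and if $J=\Sigma$ we use $B_\Sigma\ge0$. There is then a positive definite rational space of determinant $D$ with these completions at $\Sigma$ and with completion $V_p$ at all other primes \cite[Ch.~IV, Prop.~7]{Se}. At the other primes we take the indicator function of a copy of $L_p$.

Now average each function over $\Zh^\times$, which does not change the total density, and apply \eqref{eq:siegel}. We obtain a positive theta series $f_0$ of character $\chi$ that is an Eisenstein series with density $Pw^\Sigma$.

Put $f_1=f-f_0=\sum a_1(n)q^n$. If $n\ge1$ and $P(n)\ne0$, then $n\in U$ and $n\ge2^r$. We fix $r$ so large that $Pw^\Sigma\le c/2$, and that $a(n)\ge cn^{k-1}$ for all such $n$. Then $f_1$ has the following properties.
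\begin{enumerate}
\item[(a)] Its density is $(h_\Sigma-P)w^\Sigma$, where $h_\Sigma-P$ is locally constant, positive on $U_\Sigma$, and zero elsewhere.
\item[(b)] $a(n)/2\le a_1(n)\le a(n)$ for $n\ge1$.
\item[(c)] $a_1(0)=0$.
\end{enumerate}
Property (c) holds because, by (a), $\Lambda_{f_1}$ vanishes at fractions with sufficiently divisible denominator, and these include cusps equivalent to $\infty$. It remains to show that $f_1=\theta_\varphi$ for some $\varphi\ge0$ on $V_\A$.

\subsection*{Step 3. An expansion with signs}
Define the open set
\[
Y_0=\{x\in V_\A:\ Q(x)\in U,\ x_p\ne0\text{ for all }p\in\Sigma\}.
\]
It is invariant under $G(\A)$ and $\Zh^\times$. By (a) and Lemma~\ref{lem:local}, there is a unit-invariant function
\[
0\le\psi=\psi_\Sigma\prod_{p\notin\Sigma}\one_{L_p}\in\cS(Y_0)
\]
with the same density as $f_1$. By Lemma~\ref{lem:local}(ii) and transitivity on the local spheres, $G(\A)\supp\psi=Y_0$.

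The difference $f_1-\theta_\psi$ is a cusp form of character $\chi$, with coefficients supported on $U$. By Proposition~\ref{prop:basis} it equals some $\theta_\alpha$. Multiplying $\alpha$ by $\one_U\circ Q$ does not change $\theta_\alpha$. By \eqref{eq:trans}, neither does averaging over $\Zh^\times$. We do both.

Since $\cE_{\theta_\alpha}=0$, the replacement
\[
\alpha\mapsto\alpha-\sum_jc_j\,g_j\alpha\qquad(g_j\in G_p)
\]
given by \eqref{eq:siegel} also leaves $\theta_\alpha$ unchanged. The new function vanishes wherever $x_p=0$, and later replacements preserve this. We make the replacement for each $p\in\Sigma$, after which $\alpha\in\cS(Y_0)$. We then make it once more, so that $\alpha$ has integral zero against every $G(\A)$-invariant Radon measure on $Y_0$.

Put $\varphi=\psi+\alpha$. It is unit-invariant, and
\begin{equation}\label{eq:phi}
\theta_\varphi=f_1,\qquad \int\varphi\,d\mu_1=\int\psi\,d\mu_1>0
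\end{equation}
for every nonzero $G(\A)$-invariant Radon measure $\mu_1$ on $Y_0$.

We must also allow for vanishing coefficients. Let $Z_n=\Zh^\times V(n)$. Let $Z$ be the union of the $Z_n$ over the finitely many positive integers $n\in U$ with $a_1(n)=0$. Each $\widehat{L'}$, for $L'$ a lattice, meets $Z$ in finitely many $\Zh^\times$-orbits. In particular $Z$ is closed.

For each of these $n$, choose $v_0\in V(n)$ and a compact open set $B\subset Y_0$, invariant under $\Zh^\times$, with $B\cap Z=\Zh^\times v_0$. For $v\in V(n)$ choose $\gamma_v\in G(\Q)$ with $\gamma_vv_0=v$. Replace $\varphi$ by
\[
\varphi-\frac12\sum_{v\in V(n)}\varphi(v)\,\gamma_v\one_B .
\]
The sum is finite, and $\sum_v\varphi(v)=a_1(n)=0$, so \eqref{eq:phi} still holds. The new function is unit-invariant, vanishes on $Z_n$, and is unchanged on the rest of $Z$. So we may assume $\varphi\in\cS(Y_0\setminus Z)$.

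No $G(\A)$-orbit in $Y_0$ is contained in $Z$. Since $\supp\psi$ is compact, we can therefore find a compact open set $C$, invariant under $\Zh^\times$, such that
\[
\supp\varphi\subset C\subset Y_0\setminus Z,\qquad G(\A)C=Y_0 .
\]
We put $Y=G(\Q)C$.

\subsection*{Step 4. Removing the signs}
Let $\mu\ne0$ be a $G(\Q)$-invariant Radon measure on $Y$. We claim that
\begin{equation}\label{eq:pos}
\int\varphi\,d\mu>0 .
\end{equation}
Write $\mu=\mu_1+\mu_2$ as in Theorem~\ref{thm:meas}. The measure $\mu_1$ is invariant and Radon on $Y$, so it is Radon on $G(\A)Y=Y_0$. By \eqref{eq:phi}, its contribution is positive unless $\mu_1=0$.

The measure $\mu_2$ lives on those $Z_n$ that meet $Y$. For such $n$ we have $Z_n\subset Y$ and $a_1(n)>0$. The set $Z_n$ is the disjoint union of the sets $\Zh^\times v$ for $v\in V(n)/\pm1$. These sets are permuted transitively by $G(\Q)$, so they have a common finite measure $m_n$. As $\varphi$ is unit-invariant,
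\[
\int\varphi\,d\mu_2=\frac12\sum_nm_n\,a_1(n),
\]
which is positive unless $\mu_2=0$. This proves \eqref{eq:pos}.

We finish with the Hahn--Banach form of Tarski's alternative between invariant measures and equidecompositions. Let $\mathcal P\subset\cS(Y)$ be the convex cone generated by the nonnegative functions and by all differences $\xi-\gamma\xi$, with $\xi\in\cS(Y)$ and $\gamma\in G(\Q)$. The support of any $\xi\in\cS(Y)$ is covered by finitely many translates of $C$. So $t\one_C\pm\xi\in\mathcal P$ for large $t$.

Suppose that $\varphi\notin\mathcal P$. Then $-\one_C\notin\mathcal P$, and
\[
\pi(\xi):=\inf\{t:\ t\one_C-\xi\in\mathcal P\}
\]
is a finite sublinear functional with $\pi(\pm\one_C)=\pm1$ and $\pi(-\varphi)\ge0$. By the Hahn--Banach theorem there is a linear functional $\mu\le\pi$ with $\mu(-\varphi)=\pi(-\varphi)$. It is nonnegative on $\mathcal P$, and $\mu(\one_C)=1$. So it is a nonzero $G(\Q)$-invariant Radon measure on $Y$ with $\int\varphi\,d\mu\le0$. This contradicts \eqref{eq:pos}.

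Hence $\varphi=\varphi'+\sum_i(\xi_i-\gamma_i\xi_i)$ for some $\varphi'\ge0$. Then $f_1=\theta_\varphi=\theta_{\varphi'}$, and $f=f_0+\theta_{\varphi'}$ is a positive theta series.

\section{Eta Products and Other Forms with Nonnegative Coefficients}\label{sec:eta}

We first prove the last sentence of Theorem~\ref{thm:main}. We keep the notation of Step~1.

\begin{lemma}\label{lem:sign}
If $m$ is odd, then $w_p(t)-w_p(0)$ takes both signs in every neighbourhood of $0$.
\end{lemma}
\begin{proof}
Write $m=2l+1$. Every form of odd dimension $m$ has the same determinant, modulo squares, as some multiple of
\[
x_1y_1+\dots+x_ly_l+z^2 .
\]
So by Lemma~\ref{lem:local}(iii) it suffices to treat the density $w$ of this form on $\Z_p^m$. The density of $\sum x_iy_i$ is
\[
(1-p^{-l})\sum_{j=0}^{\operatorname{ord}_pt}p^{j(1-l)}=b_0-b_1\abs t_p^{\,l-1},\qquad b_1>0 .
\]
Therefore
\[
w(t)-w(0)=b_1\int_{\Z_p}\bigl(\abs z_p^{2l-2}-\abs{t-z^2}_p^{\,l-1}\bigr)\,dz .
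\]
If $\operatorname{ord}_pt$ is odd, then $\abs{t-z^2}_p=\max(\abs t_p,\abs z_p^2)$ and the integral is negative. If $t=\rho^2\ne0$, then the integral is positive, by the strict Cauchy--Schwarz inequality for $\abs{z-\rho}_p^{l-1}$ and $\abs{z+\rho}_p^{l-1}$.
\end{proof}

Suppose that $k\notin\Z$, that $f\succeq0$, and that (B) holds. Then $h_\Sigma\ge0$ by \eqref{eq:asym}. Let $t^0$ be a zero of $h_\Sigma$, and put $T=\{p\in\Sigma:t^0_p=0\}$. Each $w_p$ is locally constant away from $0$. So by \eqref{eq:shape}, near $t^0$ we have
\[
h_\Sigma(t)=\sum_{\emptyset\ne J\subset T}b_J\prod_{p\in J}\bigl(w_p(t_p)-w_p(0)\bigr)
\]
with constants $b_J$. If some $b_J\ne0$, choose such a $J$ minimal and set $t_p=0$ for $p\in T\setminus J$. Only the term for $J$ survives. It changes sign by Lemma~\ref{lem:sign}, which is impossible.

So the zero set of $h_f$ is open and closed, and $h_f$ has a positive lower bound on its complement. Condition (A) now follows from Lemma~\ref{lem:zero} and \eqref{eq:asym}. This completes the proof of Theorem~\ref{thm:main}.

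\begin{proof}[Proof of Theorem \ref{thm:tame}]
The ``if'' statements are clear, so suppose $f\succeq0$. Condition (B) holds by Lemma~\ref{lem:shape}.

(i) For $k\notin\Z$ we apply the last sentence of Theorem~\ref{thm:main}. If $N=1$, then $h_f$ is a constant multiple of $\sum_{d\mid t}d^{1-k}$. The constant is positive by \eqref{eq:asym} and Lemma~\ref{lem:zero}. So (A) holds by \eqref{eq:asym}.

(ii) All coefficients of $\Theta_D$ are positive by the four squares theorem. By Lemma~\ref{lem:gap}, the form $f+\varepsilon\Theta_D$ satisfies (A). Its level $N_1$ is tame, so it also satisfies (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eta}]
The form $\eta(24d\tau)$ has weight $1/2$, level $576d$ and a real character. So $F(24\tau)\in M_k(576N,\chi)$ for a real $\chi$, and $576N$ is tame. We apply Theorem~\ref{thm:tame} and divide each quadratic form by $24$. The coefficients of $F$ are integers, so the $c_i$ can be taken rational. We then clear denominators and repeat terms.
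\end{proof}

\begin{remark}
The level one form $1+Aq+(196560-24A)q^2+\cdots$ of weight $12$ is nonnegative exactly when $0\le A\le8190$ \cite{JR2}. All these forms are positive theta series of rank $24$, although even unimodular lattices reach only $A\le1104$. Similarly, every nonnegative extremal modular form of level one is a positive theta series, whether or not an extremal lattice exists. By \cite{JR1}, such forms occur in ranks as large as $163264$.
\end{remark}

\begin{remark}
Neither condition in Theorem~\ref{thm:main} follows from $f\succeq0$ in general. The form
\[
\frac{32E_6(2\tau)-E_6(\tau)}{504}=\frac{31}{504}+\sum_{n\ge1}\Bigl(\sum_{d\mid n,\ d\text{ odd}}d^5\Bigr)q^n
\]
has level $2$ and satisfies (B). It fails (A), since $a(2^j)=1$. Next let $\psi$ be a character of order $4$ modulo $5$. The form
\[
E_4(\tau)+\sum_{n\ge1}2\operatorname{Re}\Bigl(\sum_{d\mid n}\overline\psi(n/d)\psi(d)d^3\Bigr)q^n
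\]
has level $25$ and satisfies (A). It fails (B), since its density is $242$ at $1$ and $238$ at $u^2$ when $u\in\Zh^\times$ and $u\equiv2\pmod5$. So neither form is a positive theta series.
\end{remark}

\section{Concluding Remarks}

Our method needs $k\ge3$, because the orthogonal complement of every anisotropic vector must be isotropic at every prime. It also gives no bound on the number of shifted lattices. We leave the following questions open.

\begin{enumerate}
\item[(i)] What is the analogue of Theorem~\ref{thm:main} for $k<3$?
\item[(ii)] If $f$ has integer coefficients, when can the $c_i$ in \eqref{eq:pts} be taken to be integers, as they can for $S_N$?
\item[(iii)] Does every nonnegative holomorphic eta product of squarefree level and integral weight $k\ge3$ satisfy \textup{(A)}? If so, the first statement of Corollary~\ref{cor:eta} holds in integral weight as well.
\end{enumerate}

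\end{document}
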